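# Power-laws of exponent one in recurrence networks from strange attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degrees of a recurrence network record how a dynamical system distributes its invariant measure over small balls. Existing theory derives their power-laws from an invariant density, which a strange attractor does not have, and leaves open whether the exponent $\gamma$ of a chaotic flow is a local dimension or equals one. In this Letter, we prove a dichotomy for all ergodic hyperbolic Sinai–Ruelle–Bowen measures of $C^2$ invertible maps and flows with one contracting direction. If the finite-time Lyapunov exponents satisfy a rigidity condition, typical degrees share a single scale. Otherwise, as the threshold distance shrinks, the degree distribution in wide logarithmic bins approaches the law $\gamma=1$, and any other exponent can describe only a vanishing fraction of the nodes. Two periodic orbits suffice to exclude rigidity. Neither uniform hyperbolicity nor mixing is assumed, and the attractor may contain equilibria.

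## Introduction

A power-law $P(k)\sim k^{-\gamma}$ in the degree distribution of a network is usually read as a signature of the mechanism that built it. For *recurrence networks* (RNs) [1,2], this mechanism is a dynamical system. The nodes are $N$ states sampled from a trajectory, and two states are linked if their distance is below a threshold $\varepsilon$. For a long trajectory with invariant measure $\mu$, a node at $x$ has degree close to $Nm_\varepsilon(x)$, where

$$m_\varepsilon(x)=\mu(B(x,\varepsilon)).$$

Throughout, the *degree distribution* is the law of $m_\varepsilon(x)$ with $x$ drawn from $\mu$. The passage to $N\to\infty$ is justified under Technical aspects.

Building on random geometric graphs [3], Zou *et al.* [4] derived $\gamma$ for one-dimensional maps from the singularities of the invariant density. They conjectured that such singularities are necessary and sufficient for a scale-free RN. For flows with homoclinic chaos, their fitted exponents were close to a local dimension, but their tests could not reject $\gamma=1$. They left the correct exponent as an open problem. The later analytical framework [5] also starts from a density, and Jacob *et al.* [6] identified the fractal geometry as the obstacle to going further.

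Dimension theory gives partial information. It determines $\ln m_\varepsilon$ up to an error $o(\ln\varepsilon)$ [7,8]. Log-normal fluctuations were proposed in [9], and a broad log-normal law is known to resemble $1/k$ [10]. The closest rigorous results that we know are the coboundary alternative of Przytycki, Urbański and Zdunik [11] and the central limit theorem of Leplaideur and Saussol [12]. Both rest on Gibbs measures and their strong statistical properties. Moreover, a central limit theorem describes $\ln k$ on the scale $|\ln\varepsilon|^{1/2}$, so it does not compare degree bins of fixed logarithmic width.

In this work, we make that comparison for general Sinai–Ruelle–Bowen (SRB) measures with one contracting direction. We first show that periodic orbits generate asymptotic symmetries of the degree distribution. We then show that these symmetries force $\gamma=1$, apart from one exceptional case that we characterise exactly.

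## Power-law scaling and symmetries of the invariant measure

The mechanism is visible in the generalised baker's map [9]. Two strips of widths $q$ and $1-q$ are stretched to unit width and contracted vertically by $r\le1/3$. Take the maximum norm, a periodic horizontal coordinate and $\varepsilon=r^n$. Then $m_\varepsilon=2\varepsilon q^j(1-q)^{n-j}$, where $j$ is binomial with parameters $n$ and $q$.

For $q=1/2$, all degrees agree. For $q\ne1/2$, the values of $\ln k$ are equally spaced, and neighbouring values have weights in the ratio $(n-j)q/[(j+1)(1-q)]$. This ratio tends to one for typical $j$. Equal weight per interval of $\ln k$ is the law $\gamma=1$.

*Setting.* Let $f^t$ be the iterates of a $C^2$ diffeomorphism, or the flow of a $C^2$ vector field $V$, on $\mathbb R^d$ or a flat torus. Let $\mu$ be an ergodic invariant probability measure with compact support. We assume the following.

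- Exactly one Lyapunov exponent, $-\lambda_s$, is negative. The others are positive with sum $\lambda_u>0$, apart from the single zero exponent of a flow.
- The measure $\mu$ is SRB, *i.e.*, absolutely continuous along the unstable manifolds $W^u(x)$.

This includes every ergodic SRB measure with a positive exponent of a planar diffeomorphism or a three-dimensional flow. For flows, we choose the time unit so that $f=f^1$ is ergodic [13].

The *leaf* $W(x)=\bigcup_t f^tW^u(x)$ is an immersed hypersurface. Define the additive cocycle $Z_t=(Z^s_t,Z^u_t)$ by

$$Z_t^u(x)=\ln\big|\det Df^t|_{T_xW}\big|,\qquad Z_t^s(x)=Z_t^u(x)-\ln|\det Df^t(x)|.\tag{1}$$

Thus $f^t$ multiplies leaf volume by $e^{Z^u_t}$ and distances normal to the leaf by $e^{-Z^s_t}$. Almost everywhere, $Z_t/t\to(\lambda_s,\lambda_u)$.

Let $p$ be a hyperbolic periodic point with one stable multiplier, of modulus $M_s$. Let $M_u$ be the modulus of the product of its unstable multipliers. We call $p$ *related* to $\mu$ if, for almost every $y$, the stable curve $W^s(p)$ crosses $W(y)$ transversally and $W^s(y)$ crosses $W(p)$ transversally. This is the usual homoclinic relation [14].

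**Theorem 1.** *If $p$ is related to $\mu$, then*

$$\int\phi\big(\ln m_{M_s\varepsilon}\big)\,d\mu-\int\phi\Big(\ln\frac{M_s^{d-1}m_\varepsilon}{M_u}\Big)\,d\mu\longrightarrow0\qquad(\varepsilon\to0),\tag{2}$$

*uniformly over functions $\phi$ with $|\phi|\le1$ and Lipschitz constant at most one.*

In words, shrinking the threshold by $M_s$ rescales the whole degree distribution by $M_s^{d-1}/M_u$. The rest of this section proves the theorem.

*Standard facts.* If $f^{-t}x'\in W^u(x)$, put

$$c(x,x')=(c^s,c^u)=\lim_{n\to\infty}\big[Z_{n+t}(f^{-n-t}x')-Z_n(f^{-n}x)\big].\tag{3}$$

On almost every leaf $t$ is unique, since $\mu$ is not periodic. We have $c(x,f^tx)=Z_t(x)$ and $c(x,x'')=c(x,x')+c(x',x'')$.

We use Pesin theory [15] and the SRB density formula [16] in the following form. Fix a small $\lambda>0$ and put $\eta=\lambda/10$. Up to a null set, phase space is covered by countably many *stacks*. A stack is a compact disjoint union of small pieces of leaves, the *plaques* $W_\theta$. These are graphs over a common ball, labelled by their height $\theta$ above its centre. They vary continuously in the $C^1$ topology and extend slightly beyond the stack. Write $x_j=f^{-j}x$ and $A_j=\exp Z^s_j(x_j)$. Constants $C$ may depend on the stack.

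**(P1)** If $x,x'$ lie in one plaque, then $x'\in W^u(f^rx)$ for a small $r$ depending continuously on the pair, with $r=0$ for maps. The points $x'_j$ and $f^rx_j$, and their tangent planes, are within $Ce^{-\lambda j}$. Hence the limit (3) exists and is continuous on such pairs.

**(P2)** For $x$ in a stack and $0\le i\le j$, we have $\|Df^{i-j}(x_i)\|\le Ce^{\eta j}A_j/A_i$ and $A_j\ge1/C$. For flows, $|V(x_j)|\ge e^{-\eta j}/C$. These bounds hold because both the norm and $A_j$ grow at the rate $\lambda_s$, while $V$ has exponent zero.

**(P3)** On a stack, $d\mu=\varrho\,d\mathrm{vol}_{W_\theta}\,d\nu(\theta)$, with $\nu$ finite and $\varrho>0$ continuous. On each plaque, $\varrho(x')/\varrho(x)=e^{-c^u(x,x')}$. A $\mu$-null set has zero volume in almost every leaf.

**(P4)** Almost every point lies in a compact Pesin set $\Lambda$ of positive measure inside a stack. The local stable curves of $\Lambda$ vary $C^1$-continuously and cross each plaque once, transversally. Holonomy along them between transversal hypersurfaces preserves null sets. Two points of one such curve, carrying hyperplanes transversal to it, converge under $f^n$ together with these hyperplanes at the rate $Ce^{-\lambda n}$. Here $C$ depends only on $\Lambda$ and the angles.

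We begin with the spacing of the leaves. The following lemma is a non-uniform version of the classical smoothness of codimension-one holonomy (cf. [8,15]).

**Lemma 1.** *As $\theta'\to\theta$, the gap from $x\in W_\theta$ to $W_{\theta'}$, measured along the normal, is $(1+o(1))J(x)|\theta'-\theta|$, uniformly in the stack. The function $J$ is bounded above and away from zero, and $J(x')/J(x)=e^{-c^s(x,x')}$ on each plaque.*

*Proof.* The asymptotic formula is clear above the centre of the ball. It therefore suffices to show that the gaps $\delta,\delta'$ at $x,x'$ satisfy $\delta'/\delta\to e^{-c^s(x,x')}$. A short flow $f^r$ multiplies small gaps by $(1+o(1))e^{-Z_r^s}$, so we may assume $x'\in W^u(x)$.

Let $y,y'\in W_{\theta'}$ be the other ends of the gaps. Put $v_j=y_j-x_j$, and use primes for the quantities belonging to $x'$. By (P1), $A_j'/A_j\to e^{c^s(x,x')}$ uniformly.

Let $\delta_*=\max(\delta,\delta')$, and let $n$ be the first index with $A_n\delta_*\ge e^{-\lambda n/2}$. The ratios $A_{j+1}/A_j$ lie in a fixed interval $[1/L,L]$. Hence $A_n\delta_*\le Ce^{-\lambda n/2}$, and $n\to\infty$ as $\delta_*\to0$. By dominated convergence,

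$$\kappa:=\sum_{j<n}e^{2\eta j}A_j\delta_*\le\sum_{j\ge0}e^{2\eta j}\min\big(L^j\delta_*,e^{-\lambda j/2}\big)\to0.$$

Taylor's formula gives $v_{j+1}=Df^{-1}(x_j)v_j+O(|v_j|^2)$. Suppose $|v_i|\le2Ce^{\eta i}A_i\delta$ for $i<j\le n$. Summing the propagated errors with (P2) gives $|v_j|\le Ce^{\eta j}A_j\delta\,(1+O(\kappa))$. The supposed bound thus holds up to $n$ by induction.

The linear term multiplies the component of $v_j$ normal to the leaf by exactly $A_{j+1}/A_j$. The normal component of $v_n$ therefore has size

$$A_n\Big[\delta+O\Big(\sum_{j<n}|v_j|^2/A_j\Big)\Big]=A_n\delta\,(1+O(\kappa)).\tag{4}$$

The same holds with primes. For maps, (P1) shows that $v_n'-v_n=O(e^{-\lambda n})$, and that the normals at $x_n$ and $x_n'$ agree to this order.

For flows, $v'_n-v_n$ contains the additional term

$$f^ry_n-y_n=rV(y_n)+O(r^2|V(y_n)|),$$

where $r$ is the small time shift between $y$ and $y'$. Its length is at most $|v_n|+|v_n'|+Ce^{-\lambda n}$. By (P2), this gives $r=O(e^{(2\eta-\lambda/2)n})$. Since $V(x_n)$ is tangent to the leaf, the normal component of the additional term is $O(|r||v_n|+r^2)=O(e^{(4\eta-\lambda)n})$.

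In both cases, the two normal components differ by $o(e^{-\lambda n/2})=o(A_n\delta_*)$. Eq. (4) yields $A_n'\delta'-A_n\delta=o(A_n\delta_*)$, as required. ∎

To pass from gaps to degrees, we use a doubling inequality valid for every probability measure in $d$ dimensions:

$$\int\frac{m_{R\varepsilon}}{m_\varepsilon}\,d\mu\le C_dR^d\qquad(R\ge1).\tag{5}$$

To see this, tile space by cubes of diameter $\varepsilon/2$. Each cube contributes at most the mass of its $R\varepsilon$-neighbourhood, and these neighbourhoods overlap at most $C_dR^d$ times. Now set

$$\psi(x,\tau)=-\ln\big(m_\varepsilon(x)/\varepsilon^{d-1}\big),\qquad\varepsilon=e^{-\tau}.$$

**Lemma 2.** *Let $x$ have law $\mu$, and let $x'=f^tx$ for fixed $t$. Alternatively, let $x$ be drawn from a stack, and $x'$ independently from the conditional measure on its plaque. In either case, as $\tau\to\infty$,*

$$\psi\big(x',\tau+c^s(x,x')\big)-\psi(x,\tau)-c^u(x,x')\to0\quad\text{in probability}.\tag{6}$$

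*Moreover, $\sup_{|z|\le\zeta}|\psi(x,\tau+z)-\psi(x,\tau)|\to0$ in probability as $\tau\to\infty$ and then $\zeta\to0$.*

*Proof.* Let $E$ be a centred ellipsoid. Denote by $H$ its half-width normal to $T_xW$, and by $\Omega$ the volume of its central section parallel to $T_xW$. The section at height $h$ has volume $\Omega K(h/H)$, where $K(r)=(1-r^2)_+^{(d-1)/2}$. We claim that, for $x\in W_\theta$,

$$\mu(x+\varepsilon E)=(1+o(1))\,\varepsilon^{d-1}\Omega\,\varrho(x)\int K\Big(\frac{J(x)(\theta'-\theta)}{\varepsilon H}\Big)d\nu(\theta').\tag{7}$$

Here $o(1)$ tends to zero in probability, uniformly over compact families of ellipsoids.

After magnification by $1/\varepsilon$, the plaques near $x$ approach parallel hyperplanes, at the heights given by Lemma 1. By (P3) and the uniform continuity of $K$, the stack contributes the stated main term, up to an error $o(\varepsilon^{d-1}\nu[\theta-C\varepsilon,\theta+C\varepsilon])$. By Besicovitch's density theorem, the mass outside the stack obeys the same bound for almost every $x$. Eq. (5), applied to $\nu$, shows that these errors are negligible in probability relative to the main term. This proves Eq. (7).

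The same estimate shows that changing $\varepsilon$ by a factor close to one changes the main term by a factor close to one. This is the last assertion of the lemma.

For two points of one plaque, Eq. (6) follows from Eq. (7), Lemma 1 and (P3). For $x'=f^tx$, the pre-image of $B(x',\varepsilon e^{-Z_t^s})$ lies between the sets $x+(1\pm o(1))\varepsilon E$. This ellipsoid has $H=1$, and its central section is $e^{-(d-1)Z_t^s-Z_t^u}$ times that of the unit ball. Invariance of $\mu$ and Eq. (7) give Eq. (6). ∎

Eq. (6) compares different nodes. We turn it into a symmetry of the whole distribution by applying Hopf's ergodicity argument [17] to a weak limit, in the spirit of the Choquet–Deny theorem [18].

Take any $\tau_n\to\infty$ and test functions $\phi_n$ as in Theorem 1. For $z=(z^s,z^u)\in\mathbb R^2$, put

$$u_n(x,z)=\phi_n\big(\psi(x,\tau_n+z^s)-z^u\big).$$

A subsequence converges weak-\* in $L^\infty(d\mu\,dz)$ to some $u$. We regard $U(x)=u(x,\cdot)$ as a point of the unit ball of $L^\infty(\mathbb R^2)$. In the weak-\* topology, this ball is a compact metric space on which the translations $T_gU=U(\cdot-g)$ act continuously.

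Let $G_U$ be the closed group of translations that fix every point in the support of the law of $U$. Let $G$ be the intersection of the groups $G_U$ over all such limits. Every $g\in G$ is an asymptotic symmetry:

$$\sup_\phi\Big|\int\phi\big(\psi(x,\tau+g^s)-g^u\big)d\mu-\int\phi\big(\psi(x,\tau)\big)d\mu\Big|\to0.\tag{8}$$

Indeed, suppose that sequences $\tau_n,\phi_n$ violate Eq. (8), and pass to a limit $U$. The averages of $\Phi_n(z)=\int u_n\,d\mu$ over equal small discs around $0$ and $g$ have the same limit. By Lemma 2, the $\Phi_n$ are asymptotically equicontinuous. Hence $\Phi_n(g)-\Phi_n(0)\to0$, a contradiction.

**Lemma 3.** *For each limit $U$ there is a full-measure set of "good" points with the following property. Suppose that good points $x,x'$ lie on one leaf and on one local stable curve of $\Lambda$, transversal to the leaf at both points. Then*

$$g(x,x'):=c(x,x')+\lim_{n\to\infty}\big[Z_n(x')-Z_n(x)\big]\in G_U.\tag{9}$$

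*Proof.* The pair distributions in Lemma 2 have marginals that are absolutely continuous with respect to $\mu$. Eq. (6) therefore passes to the weak limit and gives, for almost every such pair,

$$U(x')=T_{c(x,x')}U(x).\tag{10}$$

On almost every leaf, each point has a neighbourhood that is mapped into a plaque by some $f^{-t}$, with $t$ an integer for maps and rational for flows. This follows from recurrence and backward contraction. By (P3), the function $x\mapsto T_{-c(y,x)}U(x)$ is then locally constant on $W(y)$, up to null sets. For maps, the components of the leaf are linked by Eq. (10) with $x'=fx$. Thus Eq. (10) holds for almost every pair on almost every leaf.

By Lusin's theorem, choose compact sets $L_i$ with $\mu(L_i)\to1$ on which $U$ is continuous. Fix a countable base of open sets $\mathcal O$ in the space of values of $U$. Call $x$ good if two conditions hold:

- Eq. (10) holds for almost all $x'\in W(x)$ and for all $x'=f^nx$.
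- The forward orbit of $x$ visits each $L_i$ and each $U^{-1}\mathcal O$ with frequency equal to its measure.

For good $x,x'$ as in the statement, $U(f^nx')=T_{g_n}U(f^nx)$, where $g_n=c(x,x')+Z_n(x')-Z_n(x)$. By (P4), $g_n$ converges to a limit $g$.

Let $\mathcal O$ meet the support of the law of $U$, and choose $i$ with $2(1-\mu(L_i))<\mu(U^{-1}\mathcal O)$. For infinitely many $n$, both $f^nx$ and $f^nx'$ lie in $L_i$ while $U(f^nx)\in\mathcal O$. Along these times, the distance between $U(f^nx')$ and $U(f^nx)$ tends to zero. So $T_g$ has a fixed point in the closure of $\mathcal O$. Shrinking $\mathcal O$ shows that $g\in G_U$. ∎

*Proof of Theorem 1.* Let $T$ be the period of $p$. Since $Z_T(p)=(-\ln M_s,\ln M_u)$, Eq. (2) is Eq. (8) with $g=Z_T(p)$. We fix a limit $U$ and show that $Z_T(p)\in G_U$.

By relatedness and forward iteration, the stable curves of a positive-measure subset of some $\Lambda$ cross a small disc $\Gamma\subset W(p)$ transversally. Moving $p$ along its orbit, we may centre $\Gamma$ on $W^u(p)$. Choose a typical leaf, on which good points have full volume, and a point $q$ where it crosses $W^s(p)$ transversally. By the inclination lemma, the $f^{jT}$-images of a small neighbourhood of $q$ in this leaf contain discs $\Gamma_j$ converging to $\Gamma$ in $C^1$.

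By (P3) and (P4), the stable curves cut $\Gamma_j$ in a set of positive volume for large $j$, and the holonomy from $\Gamma_j$ to $\Gamma_{j+1}$ preserves null sets. We can therefore choose good points $\xi_j\in\Gamma_j$ and $\xi_j'\in\Gamma_{j+1}$ on a common stable curve. Along a subsequence, both converge to one point $\xi\in\Gamma$, together with their tangent planes. The second term of Eq. (9) then tends to zero, by (P4) and dominated convergence. The first term is

$$c(\xi_j,\xi'_j)=-c(f^{jT}q,\xi_j)+Z_T(f^{jT}q)+c(f^{(j+1)T}q,\xi_j').$$

The middle term tends to $Z_T(p)$. To treat $c(f^{jT}q,\xi_j)$, write Eq. (3) as a series. Its first $\lfloor jT\rfloor$ terms converge termwise to those of $c(p,\xi)$. They have a uniform geometric bound, because the iterated discs have bounded curvature near the periodic orbit and contract backwards along it. The remaining sum is the value of $c$ at two points that merge within a fixed piece of unstable manifold, so it tends to zero. For flows, the small time shifts converge as well.

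The same reasoning applies to the third term, so the outer terms cancel in the limit. Hence $g(\xi_j,\xi_j')\to Z_T(p)$, and $G_U$ is closed. ∎

## Power-law exponent vs. fractal dimension

We now ask when the degrees have a common scale. Put

$$D=d-1+\frac{\lambda_u}{\lambda_s},\qquad D_p=d-1+\frac{\ln M_u}{\ln(1/M_s)}.$$

The number $D$ is the Kaplan–Yorke dimension of $\mu$, and $D_p$ is the same expression for a periodic orbit. We call $\mu$ *rigid* if

$$\Xi_n=Z_n^u/\lambda_u-Z_n^s/\lambda_s$$

is bounded in probability as $n\to\infty$. Equivalently, the finite-time estimate of $D$ has errors of order $1/n$ only.

To describe the shape of the degree distribution, we use its histogram in logarithmic bins of width $w$:

$$h(v)=\frac1w\,\mu\{v\le\ln m_\varepsilon<v+w\},\qquad\Delta_{\varepsilon,w}(s)=\int|h(v+s)-h(v)|\,dv.$$

A law $P(k)\propto k^{-\gamma}$ has $h(v+s)/h(v)=e^{(1-\gamma)s}$. The quantity $\Delta$ bounds the mean deviation of this ratio from one, with each bin weighted by its population. Small $\Delta$ for all $s$, including $s\gg w$, is what we mean by $\gamma=1$.

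**Theorem 2.** *In the setting above, the following statements hold.*

*(a) If $\mu$ is not rigid, there is a constant $C$ such that*

$$\limsup_{\varepsilon\to0}\Delta_{\varepsilon,w}(s)\le C/w\qquad\text{for all }s\in\mathbb R,\ w>0.\tag{11}$$

*Moreover, for every $R>1$,*

$$\sup_{k>0}\ \mu\{k\le m_\varepsilon\le Rk\}\to0\qquad(\varepsilon\to0).\tag{12}$$

*(b) If $\mu$ is rigid, then $\ln(m_\varepsilon/\varepsilon^D)$ is bounded in probability as $\varepsilon\to0$, and $D_p=D$ for every periodic point related to $\mu$.*

*(c) If the vectors $(-\ln M_s,\ln M_u)$ of the related periodic orbits generate a dense subgroup of $\mathbb R^2$, then $\Delta_{\varepsilon,w}(s)\to0$ for all $s$ and $w$.*

Rigidity is thus necessary and sufficient for the degrees to have a common scale. Without it, every exponent $\gamma\ne1$ is excluded in the following sense. Suppose that the octaves in some range of degrees have weights proportional to $k^{1-\gamma}$, up to factors independent of $\varepsilon$. The total weight of the range is then at most a constant times that of its heaviest octave. By Eq. (12), it tends to zero, however the range depends on $\varepsilon$.

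By Kronecker's theorem, three related orbits suffice in (c) if their vectors satisfy $g_3=\alpha_1g_1+\alpha_2g_2$, with $g_1,g_2$ linearly independent and $1,\alpha_1,\alpha_2$ rationally independent. Without such a condition, one has to allow for a log-periodic comb like that of the baker's map. This is the role of the term $C/w$.

*Proof of (a).* We first show that $G$ does not lie in a line. For $x\in\Lambda$ with $f^nx\in\Lambda$, let $x'$ be the point where the stable curve of $x$ meets the plaque of $f^nx$. Then $x'\in W(x)$, and (P1) and (P4) give

$$|g(x,x')-Z_n(x)|\le C,$$

with $C$ independent of $n$.

Fix a limit $U$. A leaf contains only countably many plaques of the stack, and the holonomies between them preserve null sets. Thus $x$ and $x'$ are both good for almost every such $x$. By Lemma 3, the essential range of $x\mapsto g(x,x')$ lies in $G_U$. This range does not depend on $U$, so it lies in $G$.

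Suppose that a non-zero linear form $\ell$ vanishes on $G$. Then $|\ell(Z_n(x))|\le C$ for almost every $x\in\Lambda$ and all its returns to $\Lambda$. Split a general orbit segment from $x$ to $f^nx$ at its first and last visits to $\Lambda$, which exist with probability tending to one. The two outer pieces contribute a fixed function of $x$ and a fixed function of $f^nx$. Hence $\ell(Z_n)$ is bounded in probability. The ergodic theorem gives $\ell(\lambda_s,\lambda_u)=0$, so $\ell(Z_n)$ is a non-zero multiple of $\Xi_n$. This contradicts non-rigidity.

Therefore $G$ contains a lattice. There is $R_0$ such that every point $(0,s)$ is within $R_0$ of some $g\in G$. Eq. (5) and Jensen's inequality give

$$\int\big|[\psi(x,\tau+g^s)-g^u]-[\psi(x,\tau)-s]\big|\,d\mu\le C,\tag{13}$$

uniformly in $s$ and large $\tau$.

By duality, $\Delta_{\varepsilon,w}(s)$ is the supremum of $\int[\phi(\ln m_\varepsilon-s)-\phi(\ln m_\varepsilon)]\,d\mu$ over functions $\phi(v)=w^{-1}\int_{v-w}^v\chi$ with $|\chi|\le1$. These functions are bounded by one and have Lipschitz constant at most $2/w$. Eqs. (8) and (13) now imply Eq. (11).

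Finally, suppose that intervals of length $\ln R$ carry mass at least $\beta>0$ under the law of $\ln m_\varepsilon$, along a sequence $\varepsilon\to0$. Choose $w$ with $C/w<\beta/2$. Then $h$ has mass at least $\beta$ on an interval of length $w+\ln R$. By Eq. (11), any fixed number of consecutive translates of this interval eventually carry mass at least $\beta/2$ each. This contradicts $\int h=1$ and proves Eq. (12). ∎

*Proof of (b).* Almost every stable curve $W^s(x)$ has a $C^1$ parametrisation by $\mathbb R$, centred at $x$ and measurable in $x$, in which $f$ acts linearly [19]. We normalise it so that the velocity at $x$ has unit component normal to the leaf. Then $f$ acts as multiplication by $\pm e^{-Z_1^s(x)}$.

The conditional measures of $\mu$ on stable curves give locally finite measures $\sigma_x$ on $\mathbb R$. They are defined, and preserved by $f$, up to constant factors. After a measurable normalisation, $S(x,\tau)=-\ln\sigma_x[-e^{-\tau},e^{-\tau}]$ therefore satisfies

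$$S\big(fx,\tau+Z_1^s(x)\big)=S(x,\tau)+\iota(x)\tag{14}$$

for some measurable function $\iota$.

First, $\psi-S$ is bounded in probability. By (P3) and (P4), on the part of a stack covered by the stable curves of $\Lambda$, the measure $\mu$ is equivalent to the product of leaf volume and $\nu$. On this part, $\sigma_x$ is thus equivalent to the image of $\nu$ on the stable curve. By Lemma 1 and transversality, distances on the curve are comparable to differences of $\theta$. The differentiation theorem for measures then places $\sigma_x[-\varepsilon,\varepsilon]$ between constant multiples of $\nu[\theta-\varepsilon/C,\theta+\varepsilon/C]$ and $\nu[\theta-C\varepsilon,\theta+C\varepsilon]$, with constants depending on $x$. Eq. (7), and Eq. (5) for $\nu$, prove the claim.

Second, we identify $\iota$ by a standard argument [20]. Suppose that $(x,v)\mapsto(fx,v+\varphi(x))$ preserves a probability measure with marginal $\mu$. Then $\varphi=Q\circ f-Q$ is a coboundary, where $Q(x)$ is the lower median of the conditional law of $v$. We apply this twice.

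- By rigidity, the Cesàro averages of the laws of $(f^nx,\Xi_n(x))$ are tight. Any limit is invariant for $\varphi=\Xi_1$.
- The laws of $(x,(\psi-S)(x,\tau))$, with $\tau$ uniform in $[0,T]$, are tight as $T\to\infty$. By Eqs. (6) and (14), any limit is invariant for $\varphi=Z_1^u-\iota$.

Measurability of $\varphi$ suffices for these limits, since the first marginal is always $\mu$. It follows that $\iota-(\lambda_u/\lambda_s)Z_1^s$ is a coboundary. Renormalising $\sigma_x$, we may assume that it vanishes.

Third, $\tilde S=S-\tau\lambda_u/\lambda_s$ is now invariant under $F(x,\tau)=(fx,\tau+Z_1^s(x))$. Along almost every $F$-orbit, $\tau$ runs from $-\infty$ to $+\infty$ in bounded steps. The first points of the orbits with $\tau\ge0$ therefore form a fundamental domain of finite measure $d\mu\,d\tau$. Translation in $\tau$ commutes with $F$ and induces a measure-preserving flow on this domain.

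The projections of $d\mu\,d\tau$ from the slabs $\tau_0\le\tau\le\tau_0+1$ are images of a single absolutely continuous measure under this flow. Their densities are thus uniformly integrable. Hence $\tilde S$ is bounded in probability on these slabs, uniformly in $\tau_0$. Since $S$ is monotone in $\tau$, the same holds at each fixed $\tau_0$. Together with the first step, this bounds

$$\psi-\tau\lambda_u/\lambda_s=-\ln(m_\varepsilon/\varepsilon^D)$$

in probability.

By Theorem 1, replacing $\varepsilon$ with $M_s^n\varepsilon$ asymptotically shifts the law of $\ln(m_\varepsilon/\varepsilon^D)$ by $n(D_p-D)\ln M_s$. Since $n$ is arbitrary, boundedness forces $D_p=D$. ∎

*Proof of (c).* The closed group $G$ contains all the vectors $Z_T(p)$, so $G=\mathbb R^2$. Apply Eq. (8) with $g=(0,s)$ to the dual expression for $\Delta$. ∎

Theorem 2 gives a finite test: *two related periodic orbits with different $D_p$ imply Eqs. (11) and (12).*

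Among *discrete-time systems*, consider the Hénon map $(x,y)\mapsto(1-ax^2+y,\,bx)$. For each small $b>0$, there is a positive-measure set of parameters $a$ near $2$ with a transitive attractor [21] carrying an SRB measure [22]. The attractor is the closure of the unstable manifold of the fixed point near $x=1/2$.

This fixed point and the two-cycle belong to a common horseshoe, which continues a mixing hyperbolic set of $x\mapsto1-2x^2$ and lies in the attractor. For a $C^\infty$ surface diffeomorphism, all ergodic measures of positive entropy on one transitive compact set are homoclinically related [14]. Hence both orbits are related to $\mu$.

At both orbits, $Df^2$ has determinant $b^2$. Its traces are, respectively,

$$\big(\sqrt{(1-b)^2+4a}-(1-b)\big)^2+2b\qquad\text{and}\qquad4(1-b)^2-4a+2b<0.$$

The two values of $D_p$ agree exactly when these traces have the same modulus, that is, when

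$$a=2(1-b)^2+3b+b^2/(1-b)^2.\tag{15}$$

Thus Eqs. (11) and (12) hold for all these Hénon attractors, with at most one exceptional value of $a$ for each $b$. The parameters $(1.4,0.3)$ used in [4] do not satisfy Eq. (15) either. For them, however, the existence of an SRB measure related to both orbits remains an assumption.

Among *continuous-time systems*, the classical Lorenz attractor carries an SRB measure, and its quotient return map is locally eventually onto [23,24]. Its periodic orbits are therefore related to $\mu$. Since the divergence is constant, two orbits have the same $D_p$ only if they have the same positive Lyapunov exponent. The two shortest orbits have exponents of about $0.99$ and $0.96$ [25]. Granting these published numerical values, the RN of the Lorenz flow has $\gamma=1$.

For homoclinic chaos in three dimensions, let the saddle-focus have eigenvalues $\alpha\pm i\omega$ and $-\beta$, with $0<\alpha<\beta$. The single-circuit orbits accumulating on a generic Shilnikov loop have $M_u=e^{\alpha T+O(1)}$ and $M_uM_s=e^{(2\alpha-\beta)T+O(1)}$ [26]. Their values $D_p$ tend to $2+\alpha/(\beta-\alpha)$. If they are related to an SRB measure, then $\gamma=1$ unless all these $D_p$ equal both $D$ and this limit. Outside that degenerate case, a local dimension other than one cannot be the exponent for a non-vanishing fraction of the nodes. In this sense, the alternative left open in [4] is decided in favour of $\gamma=1$.

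## Technical aspects

Three points matter when these results are compared with data.

First, we let $N\to\infty$ before $\varepsilon\to0$, and this step does not require independent samples. For a typical trajectory sampled at an ergodic time step, the empirical measures $\mu_N$ converge weakly to $\mu$. The degree of node $i$ satisfies $k_i+1=N\mu_N(B(x_i,\varepsilon))$. Only countably many spheres of radius $\varepsilon$ meet a given plaque in positive volume, and $\mu$ has no atoms. By Fubini's theorem, $\mu(\partial B(x,\varepsilon))=0$ for almost every $x$. For such $x$, we have $\mu_N(B(y_N,\varepsilon))\to m_\varepsilon(x)$ whenever $y_N\to x$. The extended continuous mapping theorem shows that the empirical law of $k_i/N$ converges to the law of $m_\varepsilon$.

Second, the exponents of interval maps can depend on the observable [4], whereas Theorem 2(a) and (b) do not. In a bi-Lipschitz equivalent metric, the mass of an $\varepsilon$-ball lies between $m_{\varepsilon/R}$ and $m_{R\varepsilon}$ for some fixed $R$. By Eq. (5), $\ln m_\varepsilon$ changes by an amount bounded in $L^1(\mu)$. This alters only the constant in Eq. (11), and preserves Eq. (12) and part (b). The dichotomy thus holds for every norm and for every delay reconstruction that is a $C^1$ embedding.

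Third, the results are asymptotic. They give no rate in $\varepsilon$, and they do not describe tails that contain a vanishing fraction of the nodes. A tail fit at one threshold may therefore return a slope other than one. For a non-rigid attractor, however, the share of the network obeying that slope must tend to zero with $\varepsilon$.

## Conclusions

We have obtained the asymptotic degree scaling of RNs for SRB measures with one contracting direction, without assuming an invariant density. Typical degrees share the scale $N\varepsilon^D$ if and only if the measure is rigid. In every other case the exponent is $\gamma=1$, whatever the fractal dimension. This power-law needs no distinguished peak of the measure, since it already follows from the incompatible scaling symmetries of two periodic orbits. The density formulae of [3,4] remain the appropriate description of non-invertible interval maps, to which our argument does not apply.

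Several questions remain. The shape of the degree distribution in the rigid case is not determined here, and the existence of an SRB measure is unproved for the Rössler parameters used in [4]. Systems with several contracting directions, such as the laser and Lotka–Volterra models studied there, also lie outside our theorems. For them, the scalar gap of Lemma 1 would have to be replaced by a matrix.
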